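\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsfonts,amsmath,amssymb,bm}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Proof of Ohm's law and of its breakdown in a periodic chain of chaotic cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the conductance $g(L)$ of a chain of $L$ identical chaotic cavities joined by leads with $N$ modes. Barra, Pagneux and Zu\~niga observed numerically, in a random matrix model, that its average follows Ohm's law up to $L\sim\sqrt N$ and then saturates. We prove that Ohm's law holds for individual chains. With or without time-reversal symmetry, $g(L)=N/(L+1)$ up to an error $L\log^AN$ for all $L\le\sqrt N/\log^AN$, except with a probability smaller than any power of $1/N$. Here $A$ is an absolute constant. For every longer chain we bound the average conductance by $\sqrt N$ times a power of $\log N$. In the unitary ensemble we also prove a lower bound of the same order, after averaging over a window of lengths. This locates the diffusive to Bloch-ballistic transition up to logarithmic factors.
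\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Periodic and disordered waveguides are usually regarded as opposite cases of wave transport. In the former, Bloch states carry flux over arbitrary distances. In the latter, the conductance falls as $1/L$ with the length $L$ until localization sets in~\cite{Beenakker}. A periodic chain of chaotic cavities has features of both, because its rays diffuse while its waves obey Bloch's theorem.

Signatures of this diffusion in the band spectrum were studied in~\cite{Dittrich}. Semiclassical arguments and simulations~\cite{Faure,BMPZ} indicate that the mean number of propagating Bloch modes grows as $\langle N_B\rangle\sim\sqrt N$, where $N$ is the number of modes in the leads. Barra, Pagneux and Zu\~niga~\cite{BPZ} turned to finite chains, which they modeled by repeating one random scattering matrix. They found $\langle g(L)\rangle\approx N/(L+1)$ for $L\lesssim\sqrt N$, followed by a plateau of order $\sqrt N$. Their evidence, extended in~\cite{Zuniga}, consists of simulations and scaling arguments. To our knowledge neither regime has been derived from the model. In particular, counting Bloch modes limits the plateau only from above, since these modes could be poorly coupled to the leads.

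More is known rigorously for disordered systems. Ohm's law has been proved for the DMPK diffusion~\cite{BBD}, and wires whose number of channels grows with their length are treated in~\cite{GR}. Quantum diffusion in random band matrices~\cite{DY,YY} has been obtained by following the Green function along a matrix Brownian motion while the absorption is reduced~\cite{vSW,AL}. In those models different parts of the sample are independent. In the periodic chain a change of one cavity changes all of them.

In this work we prove Ohm's law for the model of~\cite{BPZ}, for single realizations and up to the length $\sqrt N$ within logarithmic factors. We also bound the conductance of all longer chains. We borrow the Brownian flow from the works just cited. The lack of independence shows up in it as a partial transpose of the Green function, which we control with a Gaussian bound on the spreading of a pulse. To bound the plateau from below, we condition on one Bloch mode and use analyticity to damp all the others.

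The paper is arranged as follows. Section~\ref{system} defines the model and its Green function. In Sec.~\ref{cond} we state the results and, after a digression on the spreading of a pulse, prove them for the ohmic and Bloch-ballistic regimes in turn. Section~\ref{conc} contains our conclusions.

\section{Waveguide system}\label{system}

\subsection{RMT periodic waveguide model}

The unit cell has a scattering matrix $S$ of size $n=2N$, drawn from the circular orthogonal (COE) or unitary (CUE) ensemble. Ensemble averages are written $\langle\cdot\rangle$. Concatenating $L$ copies of $S$ gives the transmission matrix $t_L$ and the Landauer conductance $g(L)=\tr t_Lt_L^\dagger$. It is convenient to order both incoming and outgoing waves by their direction of motion, so we use
\begin{equation}
U=JS=\begin{pmatrix}\bm t&\bm r'\\ \bm r&\bm t'\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
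\end{equation}
The projectors on right-going and left-going modes are $P_+$ and $P_-$, and $\sigma=P_+-P_-$.

Throughout, $N$ is large, $\Lambda=\log n$, and $c,C$ are positive absolute constants. We write $X\prec Y$ for $X\le\Lambda^CY$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability ${\mathcal O}(N^{-D})$ for every $D$.

\subsection{Green function and flux conservation}

We label the cells by $x=1,\dots,L$ and add a source site $0$ and a detector site $L+1$. One step of propagation is the contraction
\begin{equation}
V=U\Sigma,\qquad \Sigma=\sum_{x=0}^{L}|x+1\rangle\langle x|\otimes P_++\sum_{x=2}^{L}|x-1\rangle\langle x|\otimes P_- ,
\end{equation}
where $U$ acts on every site. For a damping factor $0\le z\le1$ we set
\begin{equation}
G=(1-zV)^{-1},\qquad F=G-1=zVG,\qquad \ell=\min\{L,(1-z^2)^{-1/2}\}.
\end{equation}

An operator $X$ on the chain has $n\times n$ blocks $X_{xy}$, and $E_x$ is the projector on site $x$. Besides the operator norm $\|\cdot\|$ and the Hilbert-Schmidt norm $\|\cdot\|_2$, we use
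\begin{equation}
[X]_{xy}=\frac1n\tr X_{xy},\qquad \|X\|_\star=\max_x\max\Big\{\sum_y\|X_{xy}\|,\sum_y\|X_{yx}\|\Big\}.
\end{equation}
Matrices in the site indices, such as $[X]$, act as the identity on the modes. The norm $\|X\|_\star$ bounds both $\|X\|$ and the norm of the partial transpose $(X^\vee)_{xy}=X_{yx}$. The Cauchy-Schwarz inequality takes the form
\begin{equation}\label{cs}
\|[XYZ]\|\le\|[XX^\dagger]\|^{1/2}\,\|Y\|\,\|[Z^\dagger Z]\|^{1/2}.
\end{equation}

At $z=1$ the multiple scattering series gives $G_{L+1,0}=Ut_L$, so that
\begin{equation}\label{landauer}
g(L)=n\,[G^\dagger E_{L+1}G]_{00}.
\end{equation}
For any real diagonal site matrix $h$, expanding $G^\dagger hG-F^\dagger hF$ gives the conservation law
\begin{equation}\label{ward}
G^\dagger(h-z^2\Sigma^\dagger h\Sigma)G=h+hF+F^\dagger h .
\end{equation}
The operator $U^\dagger G^\dagger U=(1-zU^\dagger\Sigma^\dagger)^{-1}$ is the Green function of the mirrored chain built from $U^\dagger$, which has the same law as $U$. Hence every estimate has a mirror version, with $G$ replaced by $G^\dagger$ and $x$ by $L+1-x$. Taking $h=1$ in (\ref{ward}) and in its mirror version, we find
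\begin{equation}\label{dom}
(1-z^2)G^\dagger G,\quad(1-z^2)GG^\dagger,\quad G^\dagger E_{L+1}G,\quad GE_0G^\dagger\quad\le\quad G+G^\dagger-1 .
\end{equation}

The ray dynamics enters through $\mathsf Ph=[\Sigma^\dagger h\Sigma]$, which describes a simple random walk that is lost at the ends. Explicitly, $(\mathsf Ph)_x=(h_{x-1}+h_{x+1})/2$ for $2\le x\le L$, while $(\mathsf Ph)_0=h_1/2$, $(\mathsf Ph)_1=h_2/2$ and $(\mathsf Ph)_{L+1}=0$. The solution of $h-\mathsf Ph=E_{L+1}$ is
\begin{equation}\label{ruin}
h_x=\frac{x}{L+1}\quad(x\ge1),\qquad h_0=\frac1{2(L+1)} .
\end{equation}

\section{Conductance of the finite periodic chain}\label{cond}

We prove three statements, in which $A$ and $A'$ are absolute constants and
\begin{equation}
L_*=\lfloor\sqrt N/\log^AN\rfloor .
\end{equation}
First, for both ensembles and w.o.p.,
\begin{equation}\label{ohm}
\Big|g(L)-\frac N{L+1}\Big|\le L\log^AN\qquad\text{for all }1\le L\le L_* .
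\end{equation}
The relative error is at most $2L^2\log^AN/N$ and tends to zero uniformly in this range. Since $0\le g\le N$, the same accuracy holds for $\langle g(L)\rangle$. Second, for both ensembles,
\begin{equation}\label{upper}
\langle g(L)\rangle\le C\Big(\frac{N\log N}{L}+\sqrt{N\log N}\Big)\qquad\text{for all }L\ge1 .
\end{equation}
Third, for the CUE,
\begin{equation}\label{lower}
\frac1{L_*}\sum_{L'=L}^{L+L_*-1}\langle g(L')\rangle\ge\frac{\sqrt N}{\log^{A'}N}\qquad\text{for all }L\ge L_* .
\end{equation}
The constants implied by $\prec$ below do not depend on $A$, which is chosen larger than all of them.

\subsection{Digression: spreading of a pulse}\label{pulse}

Let $V_\infty$ be the propagator of the infinite chain and write $(V_\infty^m)_{xy}=K_m(x-y)$. We show that, in both ensembles,
\begin{equation}\label{gauss}
\langle\|K_m(d)\|\rangle\le Cn^7e^{-d^2/8m},\qquad 1\le m\le n .
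\end{equation}

For $\omega=a+i\theta$ we have $\sum_dK_m(d)e^{\omega d}=UX^mU^\dagger$, with $X=BS$ and $B=e^{\omega\sigma}J$. Define $\mathsf e_j$ and $\mathsf h_m$ by $\det(1+\tau X)=\sum_j\mathsf e_j(X)\tau^j$ and $\det(1-\tau X)^{-1}=\sum_m\mathsf h_m(X)\tau^m$. If $E$ is a matrix unit, then
\begin{equation}\label{ratio}
\frac{\det(1-\tau(1+E)X)}{\det(1-\tau X)}=1-\sum_{m\ge1}\tau^m\tr EX^m .
\end{equation}
It is therefore enough to bound $\mathsf e_j((1+E)X)$ and $\mathsf h_m(X)$.

The first is a linear combination of the $j\times j$ minors of $S$. These span an irreducible representation of the invariance group of the ensemble, of dimension $\binom nj^2$ for the CUE and $\binom nj\binom{n+1}j/(j+1)$ for the COE~\cite{GW}. Their squared moduli add up to $\binom nj$, so Schur's lemma gives
\begin{equation}\label{ej}
\langle|\mathsf e_j((1+E)X)|^2\rangle\le\frac{j+1}{\binom nj}\,\|\wedge^j((1+E)B)\|_2^2\le4(n+1)\cosh^j2a .
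\end{equation}
The last step uses $\|\wedge^j(1+E)\|\le2$ and Maclaurin's inequality.

For the second we claim that
\begin{equation}\label{hm}
\langle|\mathsf h_m(X)|^2\rangle\le Cn^6e^{4ma^2},\qquad m\le n .
\end{equation}
In the CUE, Schur orthogonality gives $\langle|\mathsf h_m|^2\rangle=\mathsf h_m(BB^\dagger)/\mathsf h_m(1)$. This is the mean of $(\cosh2a+v\sinh2a)^m$, where $v=\psi^\dagger\sigma\psi$ for a uniform unit vector $\psi$. The density of $v$ is proportional to $(1-v^2)^{N-1}$, so $\langle e^{yv}\rangle\le e^{y^2/2n}$, and (\ref{hm}) follows.

For the COE we use Matsumoto's formula~\cite{Matsumoto}. It states that $\langle S_{i_1i_2}\cdots S_{i_{2m-1}i_{2m}}\overline{S_{j_1j_2}\cdots S_{j_{2m-1}j_{2m}}}\rangle$ is the sum of the Weingarten function of $O(n+1)$ over the permutations that carry the sequence $i$ to the sequence $j$. The moments of a Haar matrix of $O(n+1)$ are sums of the same function over pairs of pairings~\cite{CM}. Let $Z$ be a $2\times2$ block of such a matrix. Comparing the two sums gives, order by order, for complex $n\times2$ matrices $Y$ and $Y'$,
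\begin{equation}\label{dual}
\big\langle e^{\tr Y^TSY/2}\;\overline{e^{\tr Y'^TSY'/2}}\big\rangle=\big\langle e^{\tr Z^TY^T\bar Y'}\big\rangle_Z .
\end{equation}
This is an identity of the color-flavor type~\cite{Zirnbauer}.

We take $Y=(\sqrt\tau B^T\bar\xi,\ \xi)\,\Omega$, where $\xi$ is a standard complex Gaussian vector, and we build $Y'$ in the same way from an independent $\xi'$. Here
\[
\Omega=\frac1{\sqrt2}\begin{pmatrix}1&i\\1&-i\end{pmatrix},\qquad
\Omega Z\Omega^\dagger=\begin{pmatrix}\alpha&\beta\\\bar\beta&\bar\alpha\end{pmatrix}.
\]
Then $\tr Y^TSY/2=\sqrt\tau\,\xi^\dagger X\xi$, and the exponent on the right of (\ref{dual}) is
\[
\tau\alpha\,\xi^\dagger BB^\dagger\xi'+\sqrt\tau\beta\,\xi^\dagger B\bar\xi'+\sqrt\tau\bar\beta\,\xi^TB^\dagger\xi'+\bar\alpha\,\xi^T\bar\xi' .
\]
The Gaussian integral factorizes over the $N$ pairs of opposite modes. Each pair contributes the inverse of $(1-A_+)(1-A_-)-4\tau^2|\alpha\beta|^2\cosh^2\omega$, where $A_\pm=\tau(|\alpha|^2e^{\pm2a}+|\beta|^2e^{\mp2i\theta})$. Thus, as power series in $\tau$,
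\begin{equation}\label{gen}
\sum_m\tau^m\langle|\mathsf h_m|^2\rangle=\big\langle(1-2y\delta\tau+\delta^2\tau^2)^{-N}\big\rangle_Z ,
\end{equation}
with $\delta=\big||\alpha|^2-|\beta|^2\big|$ and $y\delta=|\alpha|^2\cosh2a+|\beta|^2\cos2\theta$.

The coefficient of $\tau^m$ inside the average is $\delta^mC_m^N(y)$, where $C^N_m$ is a Gegenbauer polynomial. If $y_0\ge1$ is the value of $y$ at $\omega=0$, then $|y|\le y_0\cosh2a$, and hence $|C_m^N(y)|\le C_m^N(y_0\cosh2a)$. The zeros of $C_m^N$ are symmetric and lie in $(-1,1)$. So $d\log C_m^N/d\log y$ decreases for $y\ge1$, starting from $m(m+n)/(n+1)\le2m$. It follows that $\langle|\mathsf h_m|^2\rangle$ is at most $\cosh^{2m}2a$ times its value at $\omega=0$.

At $\omega=0$ the right side of (\ref{gen}) is $\langle\det(1-\tau ZZ^T)^{-N}\rangle_Z$. The density of $Z$ is proportional to $\det(1-ZZ^T)^{N-2}$~\cite{Forrester}, with a prefactor ${\mathcal O}(n^2)$. At $\tau=1-1/n$ the series is therefore at most $Cn^6$. Its terms are nonnegative, which proves (\ref{hm}).

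Equations (\ref{ratio})--(\ref{hm}) and the Cauchy-Schwarz inequality give $\langle\|X^m\|\rangle\le Cn^7e^{2ma^2}$. Fourier inversion in $\theta$ at $a=d/4m$ yields (\ref{gauss}). For the CUE the argument also applies when $U$ is multiplied on the right by a fixed contraction, since this only lowers the singular values of $B$.

We now return to the finite chain. A path from $y$ to $x$ visits the midpoint $w$ of these sites, and splitting it at the first visit gives $\|(V^m)_{xy}\|\le\sum_{j\le m}\|(V^j)_{xw}\|$. In the identity $V^j-V_\infty^j=\sum_iV^{j-1-i}(V-V_\infty)V_\infty^i$, only the columns $-1,1,L+1,L+2$ of $V-V_\infty$ contribute to row $x$. Hence
\begin{equation}\label{finite}
\|(V^m)_{xy}\|\le Cm^2\max\{\|K_j(d)\|:\ j\le m,\ |d|\ge|x-y|/2-2\}.
\end{equation}

Let $\mathcal D$ be the event that $\|K_m(d)\|\le n^{-30}$ whenever $1\le m\le n$ and $|d|\ge\Lambda\sqrt m/4$. By (\ref{gauss}) it holds w.o.p. On $\mathcal D$, for all $L$ and $z$ such that $\Lambda^2\ell^2\le n$,
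\begin{equation}\label{band}
\|G_{xy}\|\le n^{-20}\qquad\text{if }|x-y|>\Lambda^2\ell .
\end{equation}
For $\ell=L$ there is nothing to prove. Otherwise we apply (\ref{finite}) to the terms $m\le\Lambda^2\ell^2$ of $G=\sum_mz^mV^m$, and the remainder has norm at most $2\ell^2e^{-\Lambda^2/2}$.

\subsection{Ohmic regime}\label{ohmic}

Fix $L\le L_*$. We let $U$ perform the stationary Brownian motion of its ensemble,
\begin{equation}
dU=i\,dH\,U-\tfrac12U\,ds,\qquad dH=\sum_\alpha H_\alpha\,d\mathsf b_\alpha .
\end{equation}
The $\mathsf b_\alpha$ are independent real Brownian motions. The $H_\alpha$ form an orthogonal basis of the Hermitian matrices tangent to the ensemble, with $\|H_\alpha\|_2^2=1/n$ for the CUE and $2/(n+1)$ for the COE.

Put $\mathcal S(X)=\sum_\alpha H_\alpha XH_\alpha$. For the CUE this equals $[X]$. For the COE its blocks are $(\tr X_{xy}+UJX_{xy}^TJU^\dagger)/(n+1)$. In both cases
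\begin{equation}\label{S}
\|\mathcal S(X)-[X]\|\le2\|X\|_\star/n .
\end{equation}

At the same time we remove the damping, taking $z=n^{-10}e^{s/2}$ until $1-z^2=n^{-10}$. Over this interval $\ell$ is nondecreasing and
\begin{equation}\label{time}
\int\ell^2\,ds\le\int\frac{ds}{1-z^2}\le C\Lambda .
\end{equation}
Since $d(zV)=i\,dH\,zV$, It\^o's formula gives
\begin{equation}\label{flow}
dG=G\,(i\,dH-\Delta\,ds)\,F,\qquad\Delta=\mathcal S(F).
\end{equation}

We stop the process when $\mathcal D$ or one of the following bounds first fails:
\begin{equation}\label{boot}
\|[F]\|\le\frac1\Lambda,\qquad\max_{x,y}\|G_{xy}\|\le\Lambda^4\ell,\qquad
\max_y\big\{\|[G^\dagger E_yG]\|,\|[GE_yG^\dagger]\|\big\}\le2\ell .
\end{equation}
These hold initially. The event $\mathcal D$ holds at all times w.o.p., as one sees by applying (\ref{gauss}) on a time grid of spacing $n^{-200}$ and using that $K_m(d)$ is $m$-Lipschitz in $U$. We will show that, w.o.p., the bounds (\ref{boot}) remain strict up to the stopping time. By continuity the process then runs to the end.

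Let $\Gamma$ be the larger of $\|[G^\dagger G]\|$ and $\|[GG^\dagger]\|$. Before the stopping time, (\ref{dom}), (\ref{band}) and (\ref{boot}) imply
\begin{equation}\label{apriori}
\|G\|_\star\prec\ell^2,\qquad\Gamma\le\min\Big\{\frac{1+2/\Lambda}{1-z^2},\,6L^2\Big\}\le C\ell^2 .
\end{equation}
We also have $F^\dagger F\le z^2G^\dagger G$ and $FF^\dagger\le z^2GG^\dagger$.

\emph{Noise and stability.} For a matrix martingale $dM=\sum_\alpha A_\alpha d\mathsf b_\alpha$ of size at most $n$, we call the larger of $\|\sum A_\alpha A_\alpha^\dagger\|$ and $\|\sum A_\alpha^\dagger A_\alpha\|$ its rate $R$. If $M$ starts at zero and $\int R\,ds\le\varsigma^2$, then
\begin{equation}\label{freedman}
{\rm Prob}(\sup\|M\|\ge\Lambda\varsigma)\le2ne^{-\Lambda^2/2}.
\end{equation}
This is a continuous version of the matrix Freedman inequality~\cite{Tropp}. It holds because $\tr e^{\vartheta\hat M}\exp(-\frac12\vartheta^2\int R\,ds)$ is a supermartingale, where $\hat M$ is the Hermitian dilation of $M$.

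When $A_\alpha$ is linear in $H_\alpha$, the rate can only increase if the $H_\alpha$ are replaced by the $n^2$ matrix units times $\sqrt{2/n}$. For $dM=[X\,dH\,Y]$ the two sums then become the transposes of $2n^{-2}[\Xi^\dagger\Xi]$ and $2n^{-2}[\Xi\Xi^\dagger]$, with $\Xi=Y^\vee X^\vee$. Therefore
\begin{equation}\label{rate}
R\le\frac2{n^2}\max\big\{\|Y\|_\star^2\,\|[XX^\dagger]\|,\ \|X\|_\star^2\,\|[Y^\dagger Y]\|\big\}.
\end{equation}
The partial transposes appear because the same $dH$ acts on every cell.

Suppose now that a site matrix $Y$ starts at ${\mathcal O}(\mu n^{-10})$, where $\mu$ does not depend on time, and that
\begin{equation}\label{hyp}
\|\text{drift of }Y\|\le z\Gamma\|Y\|+\Lambda^C\mu\ell^4/n,\qquad R\prec\mu^2\ell^6/n^2 .
\end{equation}
We claim that, w.o.p. and up to the stopping time,
\begin{equation}\label{stab}
\|Y\|\prec\mu\ell^2/n .
\end{equation}
Indeed, (\ref{time}) and (\ref{freedman}), applied at dyadic values of $\ell$, give $\|Y\|\le\int z\Gamma\|Y\|ds+\Lambda^C\mu\ell^2/n$. Since $z\,ds=2\,dz$, the two bounds on $\Gamma$ in (\ref{apriori}) give $\exp\int_{s}^{s'}z\Gamma\le C\ell(s')^2/\ell(s)^2$. Gronwall's inequality then costs only one more factor $C\Lambda$.

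\emph{The first bound in (\ref{boot}).} The drift of $[F]$ is $-[G\Delta F]$. By (\ref{cs}) and (\ref{S}) its norm is at most $z\Gamma(\|[F]\|+2\|F\|_\star/n)$. Together with (\ref{apriori}) and (\ref{rate}), this gives (\ref{hyp}) with $\mu=1$. Hence
\begin{equation}\label{one}
\|[F]\|+\|\Delta\|\prec\ell^2/n ,
\end{equation}
which is much smaller than $1/\Lambda$ for $A$ large.

\emph{The second bound.} Inserting matrix units shows that the rate of $(G\,dH\,F)_{xy}$ is at most twice the larger of
\[
\|(GG^\dagger)_{xx}\|\,\|[FE_yF^\dagger]\|\quad\text{and}\quad\|(F^\dagger F)_{yy}\|\,\|[G^\dagger E_xG]\| .
\]
By (\ref{dom}) and (\ref{boot}) both are at most $C\Lambda^4\ell^2/(1-z^2)$. So the martingale part of $G_{xy}$ is w.o.p. at most $C\Lambda^{7/2}\ell$. The drift is at most $2\Lambda^4\ell\,\|\Delta\|/(1-z^2)$, and its integral is $\prec\ell^3/n$. Thus $\|G_{xy}\|\le C\Lambda^{7/2}\ell$.

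\emph{The third bound.} Fix a site $y$ and a number $\zeta\le1$, and consider the times at which $z^2\le\zeta$. We compare the waves with the random walk by setting
\begin{equation}
h=(1-\zeta\mathsf P)^{-1}E_y,\qquad O=E_y+(\zeta-z^2)\mathsf Ph,\qquad Q=G^\dagger(\Sigma^\dagger h\Sigma-\mathsf Ph)G .
\end{equation}
The entry $h_x$ is the discounted number of visits to $y$ of a walk started at $x$. Thus $0\le h\le\mu$, where we take $\mu=1$ for $y=L+1$ and $\mu=\min\{L,(1-\zeta)^{-1/2}\}$ otherwise. Since $O=h-z^2\mathsf Ph$, Eq.~(\ref{ward}) becomes
\begin{equation}\label{key}
G^\dagger OG=h+hF+F^\dagger h+z^2Q .
\end{equation}

This identity shows that $Q$ is much smaller than its definition suggests. We have $0\le O\le E_y+(1-z^2)\mu$. Hence (\ref{dom}) and (\ref{boot}) give $\|[G^\dagger OG]\|\le C\mu$ and $\|(G^\dagger OG)_{xx}\|\prec\mu\ell$. By positivity the last bound extends to the off-diagonal blocks, and (\ref{band}) then gives $\|G^\dagger OG\|_\star\prec\mu\ell^2$. Using also $(G^\dagger OG)^2\le\|G^\dagger OG\|\,G^\dagger OG$, we obtain from (\ref{key}), for $z\ge1/2$,
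\begin{equation}\label{Qbound}
\|Q\|_\star\prec\mu\ell^2,\qquad\|[Q^2]\|\prec\mu^2\ell^2 .
\end{equation}
For $z<1/2$ we have $\ell<2$, and (\ref{Qbound}) follows from the definition of $Q$.

From (\ref{flow}),
\begin{equation}\label{dQ}
dQ=F^\dagger\mathcal S(Q)F\,ds+\big\{Q(i\,dH-\Delta\,ds)F+{\rm h.c.}\big\}.
\end{equation}
Initially $[Q]={\mathcal O}(\mu n^{-10})$, by the definition of $\mathsf P$. By (\ref{cs}) and (\ref{S}), the drift of $[Q]$ is at most
\[
z^2\Gamma\big(\|[Q]\|+2\|Q\|_\star/n\big)+2\|\Delta\|\,\|[Q^2]\|^{1/2}\,\Gamma^{1/2}.
\]
With (\ref{rate}), (\ref{one}) and (\ref{Qbound}), this verifies (\ref{hyp}) for $Y=[Q]$. Equations (\ref{stab}) and (\ref{key}) now give
\begin{equation}\label{two}
\|\mathcal S(Q)\|+\big\|[G^\dagger OG]-h\big\|\prec\mu\ell^2/n .
\end{equation}

We apply this to every $y$ and to the ${\mathcal O}(\Lambda)$ relevant values $\zeta=1-2^{-j}$. At each time one of them satisfies $(1-z^2)/2\le1-\zeta\le1-z^2$, so that $\mu\le\sqrt2\,\ell$. Since $O\ge E_y$, we get $\|[G^\dagger E_yG]\|\le3\ell/2$. The mirror argument bounds $[GE_yG^\dagger]$. All the bounds (\ref{boot}) are thus strict, and w.o.p. the process is never stopped.

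\emph{The conductance.} Take $y=L+1$ and $\zeta=1$, so that $h$ is given by (\ref{ruin}). We need the entry $[Q]_{00}$ more accurately than (\ref{two}) provides.

No wave returns to the source, so $G_{0w}=\delta_{0w}$. By (\ref{dom}), both $GE_0G^\dagger$ and $\frac12G^\dagger OG$ are bounded by $G+G^\dagger-1$. Consequently $\|O^{1/2}GE_0\|^2\le2$. Moreover, $G_{w0}$ and $O^{1/2}GE_w$ have operator norms $\prec\sqrt\ell$ and Hilbert-Schmidt norms at most $C\sqrt n$. By (\ref{key}) the same is true of $Q_{0w}$, the case $z<1/2$ again being immediate. In particular,
\[
[Q^2]_{00}+[F^\dagger F]_{00}\le CL .
\]
The drift of $[Q]_{00}$ in (\ref{dQ}) is then at most $CL(\|\mathcal S(Q)\|+\|\Delta\|)\prec L\ell^2/n$. Its rate is at most $Cn^{-3}\|\sum_wF_{w0}Q_{0w}\|_2^2\prec L^2\ell/n^2$. From (\ref{time}), (\ref{freedman}) and (\ref{key}) we conclude that
\begin{equation}
\big|[G^\dagger OG]_{00}-h_0\big|=z^2\big|[Q]_{00}\big|\prec L/n .
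\end{equation}

At the final time $U$ still has the law of the ensemble, $1-z^2=n^{-10}$, and $\|G\|\le n$ by (\ref{apriori}). By the resolvent identity, setting $z=1$ changes $G^\dagger OG$ by ${\mathcal O}(n^{-7})$. Equations (\ref{landauer}) and (\ref{ruin}), with a union bound over $L$, prove (\ref{ohm}).

\subsection{Bloch-ballistic regime}

\emph{Upper bound.} Both ensembles are invariant under a global phase of $S$, so Parseval's identity gives $\langle g\rangle=\sum_m\langle\|(V^m)_{L+1,0}\|_2^2\rangle$. The flux detected from step $j$ onwards is at most the flux $\|V^jE_0\|_2^2$ that is still present. Averaging over $1\le j\le M$, we get
\begin{equation}
\langle g\rangle\le\sum_{m\le M}\langle\|(V^m)_{L+1,0}\|_2^2\rangle+\frac1M\sum_x\sum_{j\le M}\langle\|(V^j)_{x0}\|_2^2\rangle .
\end{equation}
Since $E_0\le1-VV^\dagger$, we have $\sum_jV^jE_0V^{\dagger j}\le1$. Each site therefore contributes at most $n$ to the double sum.

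Let $M\le n$ and $d=C_1\sqrt{M\Lambda}$, with $C_1$ a large constant. By (\ref{gauss}) and (\ref{finite}), all terms with sites beyond $d$ add up to ${\mathcal O}(1/n)$. If $d\le L$, this gives $\langle g\rangle\le Cn\sqrt{\Lambda/M}$. The choice $M=\min\{n,\lfloor L^2/C_1^2\Lambda\rfloor\}$ proves (\ref{upper}). When this $M$ vanishes, (\ref{upper}) follows from $g\le N$.

\emph{Separation of the Bloch modes.} From here on $S$ belongs to the CUE. Put $U_\theta=e^{-i\theta\sigma}U$. The Bloch phases form the set $\Theta$ of the $2N_B\le n$ values of $\theta$ at which $U_\theta$ has eigenvalue $1$. Every transmitted path has net displacement $L'$, so $t_{L'}(U_\theta)=e^{-i\theta L'}t_{L'}(U)$.

Let $\bar t$ and $\bar g$ be the averages of $t_{L'}$ and $g(L')$ over the window in (\ref{lower}). The large sieve inequality~\cite{Montgomery} states that a trigonometric polynomial with $L_*$ consecutive frequencies and coefficients $c_k$ satisfies $\sum_j|p(\theta_j)|^2\le CL_*\sum_k|c_k|^2$, if the points $\theta_j$ are at least $1/L_*$ apart. Hence
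\begin{equation}\label{sieve}
\sum_{\theta\in\Theta}\|\bar t(U_\theta)\|_2^2\le C\mathcal J\,\bar g ,
\end{equation}
where $\mathcal J$ is the largest number of Bloch phases in an arc of length $1/L_*$.

To bound $\mathcal J$, consider $\varphi(\omega)=\det(1-e^{\omega\sigma}U)$. As in (\ref{ej}), $\langle|\varphi|^2\rangle\le Cn^2e^{2na^2}$. By subharmonicity, $\log|\varphi|\le\Lambda^2+Cn/L_*^2$ w.o.p. in the strip $|a|\le2/L_*$. For fixed $p>-1$ the CUE moments satisfy~\cite{KS}
\begin{equation}\label{ks}
\langle|\det(1-U)|^p\rangle\le C_p\,n^{p^2/4}.
\end{equation}
Taking $p=-1/2$ shows that $\log|\varphi|\ge-\Lambda^2$ w.o.p. at any given imaginary $\omega$. Jensen's formula on ${\mathcal O}(L_*)$ discs of radius $2/L_*$ then gives, w.o.p.,
\begin{equation}\label{J}
\mathcal J\le C(\Lambda^2+n/L_*^2).
\end{equation}

We average the left side of (\ref{sieve}) with the Kac-Rice formula, which was used in~\cite{Faure} to count Bloch modes. The eigenphases of $U_\theta$ have density $n/2\pi$ and move with speed $|v|$, where $v=\psi^\dagger\sigma\psi$ and the eigenvector $\psi$ is uniform. Given an eigenvalue $1$, the restriction $U'$ to $\psi^\perp$ has density $|\det(1-U')|^2/n$ with respect to the Haar measure. Thus, for bounded $f$,
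\begin{equation}\label{rice}
\Big\langle\sum_{\theta\in\Theta}f(U_\theta)\Big\rangle=\big\langle|v|\,|\det(1-U')|^2f(\psi\psi^\dagger\oplus U')\big\rangle_{\psi,U'} ,
\end{equation}
with $U'$ now Haar distributed. For $f=1$ this gives $\langle N_B\rangle=N\binom{2N}N4^{-N}$, in agreement with the asymptotic value $\sqrt{N/\pi}$ found in~\cite{Zuniga}.

We take $f=\|\bar t\|_2^2$ and keep only the vectors $\psi$ with $1\le v\sqrt n\le2$, which have probability at least $c$. We will show that for each of them
\begin{equation}\label{goal}
\big\langle|\det(1-U')|^2\,\|\bar t\|_2^2\big\rangle_{U'}\ge c\,v^2\ell^4,\qquad\ell=L_*/\Lambda^3 .
\end{equation}
Equations (\ref{sieve}), (\ref{J}) and (\ref{rice}) then give $\langle\bar g\rangle\ge c\,\ell^4n^{-3/2}/(\Lambda^2+n/L_*^2)$, which is (\ref{lower}). The failure of (\ref{J}) is harmless because the left side of (\ref{sieve}) is at most $n^2$.

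\emph{Damping of the other modes.} Write $\psi=\sqrt p\,e_++\sqrt q\,e_-$, where $e_\pm$ are unit vectors in the ranges of $P_\pm$, $p+q=1$ and $p-q=v$. Let $\chi=\sqrt q\,e_+-\sqrt p\,e_-$. We call the remaining $n-2$ modes the core. In blocks relative to $\chi$ and the core, consider
\begin{equation}
U'(\epsilon,z)=\begin{pmatrix}\epsilon\gamma&\epsilon\rho\,w^\dagger\\-z\rho\,U_0w&zU_0\mathcal C\end{pmatrix},\qquad\mathcal C=1-\kappa ww^\dagger,\quad\kappa=1-\bar\gamma .
\end{equation}
Here $(\gamma,\rho w^\dagger)$ is a uniform unit row with $\|w\|=1$ and $\rho\ge0$, and $U_0$ is an independent Haar matrix of size $n-2$. We have $\rho^2\ge1/2$ w.o.p. For $|\epsilon|=|z|=1$ the matrix $U'$ is Haar distributed.

Let $\bar t_c$ be the core-to-core block of $\bar t$, and let $\Phi=\det(1-U')\,\bar t_c$. For $|\epsilon|,|z|<1$ the chain is passive and has no bound state, because a wave confined to the mode $\psi$ leaks at the ends. So $\Phi$ is bounded and analytic there. Also, $\det(1-U')$ is affine in $\epsilon$ and has no zero for $|\epsilon|<1$, so its logarithmic derivative at $\epsilon=0$ has modulus at most one. Parseval's identity therefore gives
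\begin{align}\label{parseval}
\langle\|\Phi(1,1)\|_2^2\rangle&\ge\big\langle\|\Phi(0,z)\|_2^2+\|\partial_\epsilon\Phi(0,z)\|_2^2\big\rangle\nonumber\\
&\ge\tfrac12\big\langle|\det(1-zU_0\mathcal C)|^2\,\|\partial_\epsilon\bar t_c(0,z)\|_2^2\big\rangle .
\end{align}
We choose $z^2=1-\ell^{-2}$. The core is now damped over the length $\ell$, while the Bloch mode is intact.

Let $G^{\mathcal C}$ be the Green function of the core chain with cell $zU_0\mathcal C$, and put $u=U_0w$. To first order in $\epsilon$ the wave leaves the core once, travels in the modes $\psi$ and $\chi$, and returns. For a chain of length $L'$ the derivative of the transmission block is thus $b\,\mathcal N\mathsf a$, where
\begin{equation}
\mathsf a_y=\rho\,w^\dagger(\Sigma G^{\mathcal C})_{y0},\qquad b_x=-z\rho\,P_+G^{\mathcal C}_{L'x}u,\qquad\mathcal N=\Pi^\dagger+D(1-\Pi)^{-1}D .
\end{equation}
Here $\Pi=pT+qT^\dagger$ and $D=\sqrt{pq}\,(T-T^\dagger)$ are the $\psi\psi$ and $\psi\chi$ elements of $\Sigma$, and $T$ is the right shift on the cells $1,\dots,L'$. The matrices $\mathsf a$ and $b$ are scattering amplitudes of a passive network, so their norms are at most one.

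With $r=q/p$, solving the difference equation for $(1-\Pi)^{-1}$ gives
\begin{align}
(1-\Pi)^{-1}_{xy}&=\frac{(1-r^{L'+1-x})(1-r^y)}{v\,(1-r^{L'+1})}\qquad(x\ge y),\\
\mathcal N_{xy}&=\nu_{L'}\,r^{L'-x}r^{y-1}\qquad(x\ge y+2),\qquad\nu_{L'}=\frac{qv}{p^3(1-r^{L'+1})}\ge cv .
\end{align}

Let $d=2\Lambda^2\ell=2L_*/\Lambda$. We apply Sec.~\ref{pulse} to the cell $U_0\mathcal C$. On the event $\mathcal D$, up to errors ${\mathcal O}(n^{-10})$ uniform in $L'$, the matrix $\mathsf a$ is supported on the first $d$ cells and $b$ on the last $d$. To the same accuracy they equal their values for the length $L_*$, since the paths that distinguish two lengths must travel a distance at least $L_*-d$. Define $\alpha_y=r^{y-1}$ on the first $d$ cells and $\beta_x=r^{L_*-x}$ on the last $d$ cells of that chain, and set both to zero elsewhere. Their nonzero entries lie in $[1/2,1]$. All the $\nu_{L'}$ are positive, so the average over the window produces no cancellation:
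\begin{equation}\label{rankone}
\|\partial_\epsilon\bar t_c\|_2\ge c\,v\,\|b\beta\|\,\|\alpha^\dagger\mathsf a\|-Cn^{-10}.
\end{equation}

\emph{Coupling to the leads.} It remains to estimate the two norms in (\ref{rankone}), and this is a problem in the ohmic regime. Let $G$, $F$, $\mathsf a^0$ and $b^0$ refer to the core chain of length $L_*$ with $\mathcal C$ replaced by $1$. The resolvent identity gives
\begin{equation}\label{res}
b^0=b\,(1+\kappa W),\qquad\mathsf a^0=(1+\kappa W)\,\mathsf a,\qquad W_{xy}=u^\dagger F_{xy}u .
\end{equation}

W.o.p. the matrix $U_0$ obeys (\ref{apriori}), (\ref{one}) and (\ref{two}) with $y=L_*+1$ and $\zeta=z^2$, as well as their mirror versions. Fix such a $U_0$. The corresponding profile has $h_x\ge c$ on the last $\ell$ cells, because a walk started there exits to the right within $\ell^2$ steps with probability at least $c$. The vector $u$ is still uniform, and averaging over it gives
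\begin{align}
\langle\|b^0\beta\|^2\rangle_u&=\rho^2\,\beta^\dagger[G^\dagger E_{L_*+1}G]\beta\ge c\,\ell,\\
\langle\|W\beta\|^2\rangle_u&\le\big(\|[F]\|^2+C\Gamma/n\big)\|\beta\|^2\prec\ell^3/n .
\end{align}
The second quantity is $o(\ell)$ for $A$ large.

A nonnegative quadratic form in a complex Gaussian vector falls below $\eta$ times its mean with probability at most $e\eta$, as its Laplace transform shows. We write $u$ as a normalized Gaussian vector, and we use Markov's inequality for $W\beta$. Equation (\ref{res}) then gives
\[
\|b\beta\|\ge\|b^0\beta\|-2\|W\beta\|\ge c\sqrt\ell
\]
with probability at least $3/4$. The mirror argument gives the same for $\|\alpha^\dagger\mathsf a\|$. So, conditionally on $U_0$ and on $\rho^2\ge1/2$, the right side of (\ref{rankone}) exceeds $cv\ell$ with probability at least $1/2$.

Finally, we treat the determinant in (\ref{parseval}). The number $k=w^\dagger zU_0(1-zU_0)^{-1}w$ has real part at least $-1/2$, and ${\rm Re}\,\kappa^{-1}-1/2=\rho^2/2|\kappa|^2$. Hence
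\begin{equation}
|\det(1-zU_0\mathcal C)|=|1+\kappa k|\,|\det(1-zU_0)|\ge\tfrac14\rho^2\,|\det(1-zU_0)| .
\end{equation}
Moreover $\langle|\det(1-zU_0)|^2\rangle=\sum_{j=0}^{n-2}z^{2j}\ge c\ell^2$. The fourth moment is at most $Cn^4$, by (\ref{ks}) and subharmonicity, so the events that fail w.o.p. carry a negligible part of this weight. The last line of (\ref{parseval}) is therefore at least $c\,\ell^2(v\ell)^2$. This is (\ref{goal}), and the proof of (\ref{lower}) is complete.

\section{Conclusions}\label{conc}

We have proved that a chain made of a single chaotic cavity, repeated $L$ times, obeys Ohm's law up to $L\sim\sqrt N$ within logarithmic factors. The law seen numerically in~\cite{BPZ} for the ensemble average holds for all but a superpolynomially small fraction of the cavities, in both the COE and the CUE. Apart from logarithms, its relative error is at most $L^2/N$, the ratio of the diffusion time to the Heisenberg time of a cell.

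For longer chains the average conductance never exceeds $\sqrt N$ by more than a power of $\log N$. In the CUE its average over $L_*$ consecutive lengths also stays above $\sqrt N$ divided by such a power, however long the chain. The exponent $1/2$ in the range of Ohm's law therefore cannot be improved in that ensemble.

Some questions remain open. We have not proved the lower bound for the COE, nor for each length separately. The powers of $\log N$ are not optimized, so the bounds are asymptotic and give no useful numbers at the sizes simulated in~\cite{BPZ}. The error in (\ref{ohm}) is too large to resolve the weak localization correction or the linear growth of the variance reported there. Our results also concern the random matrix model only, and not a particular billiard.

\end{document}
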